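\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\begin{document}
\newcommand{\qed}{\hphantom{.}\hfill $\Box$\medbreak}
\newcommand{\proof}{\noindent{\bf Proof \ }}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Construction}[Theorem]{Construction}
\newtheorem{Proposition}[Theorem]{Proposition}

\begin{center}
{\Large\bf Short proofs for optimal two-dimensional optical orthogonal codes with weight $4$ and $\lambda=2$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract:} Feng and Chang sharpened the Johnson bound for two-dimensional $(u\times v,4,2)$ optical orthogonal codes and constructed infinite families attaining their bound. This paper gives simpler proofs of both the bound and the families. The bound comes from one observation about points lying in exactly four uncovered triples. The recursive constructions come from one explicit one-factorization and one weighting argument. The proof also yields a stronger bound that Feng and Chang conjectured.

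\section{Introduction}

Optical orthogonal codes provide the signatures that separate the users of an optical code-division multiple access network \cite{csw}. In a two-dimensional code, a signature is spread over several wavelengths as well as over time \cite{yk}.

A {\em $2$-D $(u\times v,4,2)$-OOC}, here simply a {\em $u\times v$ code}, is a set of $u\times v$ $(0,1)$-matrices with four ones each, called {\em codewords}, such that
$$\sum_{i,j}a_{ij}b_{i,j+r}\leq 2$$
for all codewords $A,B$ and all $r\in Z_v$, unless $A=B$ and $r=0$. Column indices are read modulo $v$. Let $\Phi(u\times v)$ be the maximum number of codewords. Throughout,
$$n=uv,\qquad N=\left\lfloor\frac{n-1}{3}\left\lfloor\frac{n-2}{2}\right\rfloor\right\rfloor .$$
The Johnson bound \cite{john,yk} is $\Phi(u\times v)\leq J(u\times v)=\lfloor uN/4\rfloor$.

\subsection{Literature review}

Feng and Chang \cite[Theorem 5.7]{fc} proved that $\Phi\leq J^*$, where $J^*$ is given by the first applicable line of
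$$J^*(u\times v)=\left\{\begin{array}{ll}
\lfloor uN/4\rfloor-1, & v=2,\ u\equiv 7,11 \pmod{12};\\
\lfloor u(N-2)/4\rfloor, & 12\mid n,\ 6\mid v;\\
\lfloor u(N-1)/4\rfloor-1, & 12\mid u,\ v\equiv 2,4\pmod 6;\\
\lfloor u(N-1)/4\rfloor, & 6\mid n,\ \mbox{or both } 4\mid n \mbox{ and } 2\mid v;\\
\lfloor uN/4\rfloor, & \mbox{otherwise.}
\end{array}\right.$$
They obtained five infinite families with $\Phi=J^*$ and six reductions that produce such codes \cite[Tables III and IV]{fc}. Their proof of the bound includes two long case analyses. Their existence proofs use two filling and three weighting constructions, several earlier existence theorems for cyclic fan designs, and listed designs with up to $198$ base blocks.

Later, Bao and Ji completed the case $v=1$ \cite{bj1} and studied cyclic $H$ designs \cite{bj2}. Chen, Ji and Li \cite{cjl} applied methods close to those of \cite{fc} to signature pattern codes. We know of no later simplification of the proofs in \cite{fc}.

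Several of our tools are standard. Parity arguments for uncovered triples appear in \cite{cjl,fc}. Doubling and tripling of quadruple systems can be found in Hanani \cite{hanani}, and weighting of $3$-designs in Hartman \cite{hartman}. The plan of weighting a design and then filling its groups is that of \cite{fc}. The savings here come from Lemma \ref{light}, Lemma \ref{double} and the tilings of Section 7.

\subsection{Main theorem and outline of the paper}

For even $n$, define $\delta=\delta(u\times v)$ by Table I.

\begin{center}
{\bf Table I\\ The values of $\delta$}\vspace{6pt}

\begin{tabular}{|c|c|c|c|}\hline
 & $3\nmid n$ & $3\mid u$, $3\nmid v$ & $3\mid v$\\\hline
$v$ odd or $4\nmid n$ & $0$ & $4$ & $4$\\\hline
$v$ even and $4\mid n$ & $3$ & $5$ & $7$\\\hline
\end{tabular}
\end{center}

\noindent Put $U=J$ if $n$ is odd, and $U=J-1$ if $v=2$ and $u\equiv 7,11\pmod{12}$. In all other cases put
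\begin{equation}\label{U}
U(u\times v)=\left\lfloor\frac{u}{12}\left(\binom{n-1}{2}-\delta\right)\right\rfloor .
\end{equation}
For even $n$, the number $\binom{n-1}{2}$ is $3N+1$ if $3\mid n$, and $3N$ otherwise. Substitution shows that $U=J^*$ unless $\delta=5$. When $\delta=5$,
\begin{equation}\label{five}
U=\left\lfloor \frac{u(N-1)}{4}-\frac{u}{12}\right\rfloor\leq J^*,
\end{equation}
with equality for $u=12$.

A {\em rotational Steiner quadruple system} $RoSQS(t+1)$ is a family of $4$-subsets of $Z_t\cup\{\infty\}$ that covers every triple exactly once and is invariant under $Z_t$, which fixes $\infty$. A code is {\em perfect} if every three matrix positions are covered by a cyclic shift of a codeword.

\begin{Theorem}\label{main}
For all $u$ and $v$ we have $\Phi(u\times v)\leq U(u\times v)\leq J^*(u\times v)$. Moreover, $\Phi(u\times v)=U(u\times v)$ in each of the following cases.
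\begin{enumerate}
\item[$(1)$] $u$ is even, and $v=3$ or $v=2^k$ with $k\geq 0$.
\item[$(2)$] $u$ is even, $\Phi(2\times v)=U(2\times v)$, and either $3\nmid u$ or $3\mid v$.
\item[$(3)$] $4\mid u$ and $v=2^kt$, where $k\geq0$, $t\equiv1,5\pmod 6$, and a perfect $2\times t$ code exists.
\item[$(4)$] $u$ is even, an $RoSQS(v+1)$ exists, and either $3\mid u$ or $v$ is prime.
\item[$(5)$] $\Phi(1\times n)=J(1\times n)$, and either $n\equiv1,3\pmod 6$, or $n\equiv2,10\pmod{24}$, or $u=2$ and $n\equiv4,20\pmod{24}$. In this case $U=J$.
\item[$(6)$] $u\equiv2,4\pmod 6$, $v\equiv2\pmod4$, and $\Phi(u/2\times 2v)=U(u/2\times 2v)$.
\end{enumerate}
\end{Theorem}

This contains the bound and all six reductions of \cite{fc} (see Table II), and gives all five infinite families (Corollary \ref{families}). We do not reproduce the separate census of small orders in \cite[Table II]{fc}.

Section 2 translates codes into packings. Sections 3 and 4 contain two short steps that we take, with proofs, in essentially their known form. Section 5 proves the bound. Sections 6 and 7 treat filling and weighting, Section 8 gives the starting codes, and Section 9 completes the proof.

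\section{Combinatorial descriptions}

\subsection{Strict packings and their density}

A {\em $u\times v$ array} is a set of $uv$ points on which a cyclic group of order $v$ acts freely. Its orbits are called {\em rows}. Every such array is a copy of $I_u\times Z_v$, where $I_u=\{0,\ldots,u-1\}$. The stabilizer of a $k$-subset acts freely on that subset, so its order divides $k$. In particular, a group of odd order permutes the pairs and the $4$-subsets freely.

A {\em packing} is a family of $4$-subsets, called {\em blocks}, no two of which share a triple. It is {\em strict} if the group permutes its blocks freely. The correlation condition says exactly that the shifts of the supports of the codewords are distinct and form a packing. Thus a $u\times v$ code with $b$ codewords amounts to a strict packing with $vb$ blocks on a $u\times v$ array \cite{cw}. We identify the two.

The {\em leave} $\mathcal L$ of a code is the set of uncovered triples. Its {\em density} $\rho=3|\mathcal L|/n$ is the average number of uncovered triples through a point. Since $4vb+|\mathcal L|=\binom n3$,
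\begin{equation}\label{size}
b=\frac{u}{12}\left(\binom{n-1}{2}-\rho\right).
\end{equation}
We write $C(u\times v,\rho)$ for a $u\times v$ code of density $\rho$. Perfect codes are those with $\rho=0$.

\subsection{Known designs}

In an $RoSQS(t+1)$, the triples that form a block with $\infty$ are called {\em derived}. Each pair of $Z_t$ lies in exactly one derived triple, so $t\equiv1,3\pmod 6$.

Apart from one-factorizations of complete graphs, Theorem \ref{main} needs one outside existence result. It concerns $H$ designs with groups of size two and involves no automorphisms.

\begin{Theorem}\label{mills} {\rm (Mills \cite{mills})}
Let $m\geq4$, $m\neq5$ and $3\nmid m$. On the union of $m$ disjoint pairs there is a packing that covers exactly the triples meeting three of the pairs.
\end{Theorem}

The next result is used only in Corollary \ref{families}, where it supplies the same inputs as it does in \cite{fc}. Let $\Pi$ consist of the primes $p\equiv7\pmod{12}$ and the primes $37$, $61$, $73$, $109$, $157$, $181$, $229$, $277$.

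\begin{Theorem}\label{inputs} {\rm (Feng, Chang and Ji \cite{fcj1,fcj})}
\begin{enumerate}
\item[$(1)$] An $RoSQS(ab+1)$ exists if $a\in\{4^k-1:k\geq1\}\cup\{1,27,33,39,51,87,123,183\}$ and $b$ is a product of members of $\Pi\cup\{25\}\cup\{2^k-1:k\geq1\mbox{ odd}\}$.
\item[$(2)$] $\Phi(1\times4t)=J(1\times4t)$ if each prime factor of $t$ either equals $13$, or is below $1500000$ and congruent to $5$ modulo $12$.
\end{enumerate}
\end{Theorem}

\section{$2$-D OOCs from larger cyclic groups}

A strict packing remains strict under a subgroup. Hence, as Alderson and Mellinger \cite{am} observed,
\begin{equation}\label{sub}
\Phi(mu\times v)\geq m\,\Phi(u\times mv).
\end{equation}

\begin{Lemma}\label{restrict}
In case $(5)$ of Theorem $\ref{main}$ we have $\Phi\geq J$, and in case $(6)$ we have $\Phi\geq U$.
\end{Lemma}

\proof If $n\equiv1,3\pmod6$, then $N=(n-1)(n-3)/6$ is divisible by $4$. If $n\equiv2,10\pmod{24}$, so is $N=(n-1)(n-2)/6$. If $n\equiv4,20\pmod{24}$, then $N\equiv1\pmod4$. Therefore $J(u\times v)=uJ(1\times n)$ in case (5), and (\ref{sub}) applies.

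In case (6), the shapes $u\times v$ and $u/2\times2v$ have the same $\delta\in\{3,7\}$. The number $\binom{n-1}{2}-\delta$ is divisible by $6$. If $u/2$ is odd, then $n\equiv4\pmod8$ and it is divisible by $12$. So (\ref{U}) involves no rounding for either shape, $U(u\times v)=2U(u/2\times2v)$, and (\ref{sub}) applies again. \qed

\section{Perfect $2$-D $(2\times p,4,2)$-OOCs}

The blocks below are those of \cite[Construction 4.2]{fc}, where the idea is credited to Hartman.

\begin{Construction}\label{perfect}
If $p\equiv1\pmod6$ is prime and an $RoSQS(p+1)$ exists, then there is a perfect $2\times p$ code.
\end{Construction}

\proof Write $x_i=(i,x)$ and $A_i=\{i\}\times A$. Let $\mathcal T$ contain one derived triple from each orbit. Every pair of $Z_p$ is carried into a member of $\mathcal T$ by exactly one translation. Take all translates of the following sets:
\begin{itemize}
\item $B_0$ and $(-B)_1$, for each block $B$ avoiding $\infty$;
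\item $T_0\cup\{0_1\}$ and $(-T)_1\cup\{0_0\}$, for $T\in\mathcal T$;
\item $\{a_0,b_0,((2j-1)d)_1,(2jd)_1\}$, for $1\leq j\leq(p-1)/2$ and each pair $\{a,b\}\subset T\in\mathcal T$, taken in one fixed order, where $d=b-a$.
\end{itemize}
The reflection $x_i\mapsto(-x)_{1-i}$ preserves this family, since it sends a set of the third kind to its translate by $-(2jd+a)$. So we need only consider triples with at least two points in row $0$.

The first two kinds cover each triple inside row $0$ once. For a triple $\{a_0,b_0,c_1\}$ we may assume that $\{a,b\}\subset T\in\mathcal T$. The pairs $\{(2j-1)d,2jd\}$ partition $Z_p\setminus\{0\}$. Hence the triple lies in exactly one block, of the second kind if $c=0$ and of the third kind otherwise. The packing is strict because $p$ is odd. \qed

\section{Upper bound for $2$-D $(u\times v,4,2)$-OOCs}

Fix a $u\times v$ code with $n$ even, and write $xyz$ for the triple $\{x,y,z\}$. Two points are {\em neighbours} if some triple of $\mathcal L$ contains both. The {\em link} $L_x$ is the graph on the neighbours of $x$ in which $yz$ is an edge when $xyz\in\mathcal L$. Let $d(x)$ be its number of edges. Then $d$ is constant on each row and has average $\rho$. For even $v$, let $x'$ be the translate of $x$ by $v/2$.

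\begin{Lemma}\label{basic}
\begin{enumerate}
\item[$(1)$] The point $x$ has at most $d(x)$ neighbours, $d(x)\notin\{1,2\}$, and $L_x$ is a $4$-cycle if $d(x)=4$.
\item[$(2)$] If $3\mid n$, then $d(x)\in\{4,7,10,\ldots\}$.
\item[$(3)$] If $v$ is even, the triples of $\mathcal L$ through $x$ and $x'$ come in pairs $xx'y$, $xx'y'$, and their number is congruent to $n-2$ modulo $4$. In particular, $x$ and $x'$ are neighbours if $4\mid n$.
\end{enumerate}
\end{Lemma}

\proof A pair lying in $k$ blocks lies in $n-2-2k$ triples of $\mathcal L$. So all degrees in $L_x$ are even and positive, which gives (1). Each block through $x$ covers three triples through $x$, so $d(x)\equiv\binom{n-1}{2}\pmod3$. With (1), this gives (2). Translation by $v/2$ preserves $\mathcal L$ and $\{x,x'\}$ but fixes no block. So $k$ is even for this pair, which gives (3). \qed

The following observation replaces both case analyses of \cite[Appendix II]{fc}.

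\begin{Lemma}\label{light}
Let $v$ be even and $12\mid n$. If $d(x)=4$, then $L_x$ is a cycle $(x',y,z,y')$ with $d(y)=d(y')\geq7$.
\end{Lemma}

\proof The form of $L_x$ follows from Lemma \ref{basic}(1) and (3), and the six points $x,x',y,y',z,z'$ are distinct. The leave contains $xx'y$, $xyz$ and the translate $x'yz'$ of $xy'z$. So $x,x',z,z'$ are neighbours of $y$, and by Lemma \ref{basic}(3) so is $y'$. Hence $d(y)\geq5$, and therefore $d(y)\geq7$. \qed

\begin{Lemma}\label{density}
Every $u\times v$ code with $n$ even has $\rho\geq\delta$.
\end{Lemma}

\proof For $\delta\leq4$ this is immediate from Lemma \ref{basic}. So let $v$ be even and $12\mid n$. Call $x$ {\em light} if $d(x)=4$ and {\em heavy} if $d(x)\geq7$.

Suppose that $\delta=7$, so that $3\mid v$. The triple $\{x,x+v/3,x-v/3\}$ lies in $\mathcal L$, since a block containing it would be fixed by $v/3$. Thus $x$ has three neighbours $x'$, $x\pm v/3$ in its own row. If $x$ were light, it would also have two heavy neighbours $y,y'$, necessarily in another row. That makes five neighbours, which is too many. So every point is heavy.

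Suppose that $\delta=5$. Assign each light point to the heavy pair $\{y,y'\}$ of Lemma \ref{light}. Consider any heavy pair $\{y,y'\}$, and let $m\geq0$ points be assigned to it. These points are neighbours of $y$. So are $y'$ and two points $w,w'$ with $yy'w,yy'w'\in\mathcal L$. Neither $w$ nor $w'$ is assigned to $\{y,y'\}$, because $yy'$ is not an edge in the link of an assigned point. Hence $d(y)\geq m+3$. As $d(y')\geq7$, the sum of $d$ over the pair and its assigned points is at least
$$(m+3)+7+4m=5(m+2).$$
These sets of $m+2$ points partition the array, so $\rho\geq5$. \qed

\begin{Theorem}\label{bound}
$\Phi(u\times v)\leq U(u\times v)$.
\end{Theorem}

\proof For odd $n$ this is the Johnson bound. For even $n$ it follows from (\ref{size}) and Lemma \ref{density}, except when $v=2$ and $u\equiv7,11\pmod{12}$.

In that case $uN\equiv2\pmod4$, so a code with $J$ codewords would have $|\mathcal L|=2uN-8J=4$. The values of $d$ then sum to $12$, and each nonzero value is at least $3$. So $\mathcal L$ consists of the four triples of a $4$-set. This set is invariant, hence of the form $\{x,x',y,y'\}$. Exactly two triples of $\mathcal L$ then contain $x$ and $x'$. Since $4\mid n-2$, this contradicts Lemma \ref{basic}(3). \qed

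\section{Auxiliary designs and a filling construction}

We assemble strict packings one orbit at a time.

\begin{Lemma}\label{glue}
Suppose that the group $\Gamma$ of an array permutes a family of disjoint sets of triples, called cells. For one cell $C$ in each orbit, let $\mathcal B_C$ be a packing that covers only triples of $C$ and is strict under the stabilizer of $C$. Then the translates of the packings $\mathcal B_C$ together form a strict packing, whose part in the cell $C+g$ is $\mathcal B_C+g$.
\end{Lemma}

\proof The packing $\mathcal B_C+g$ depends only on the cell $C+g$. Packings in different cells share no triple. An element that fixes a block also fixes its cell, and so is the identity. \qed

A {\em $G$-design} is a partition of the points into {\em groups}, together with a packing that covers exactly the triples not contained in a group. These are the $0$-fan designs of \cite{fc} with block size $4$. A $G$-design on an array is {\em strict} if its packing is strict and the translations permute its groups. We write $G(m;u\times v)$ for a strict $G$-design on an $mu\times v$ array with $m$ groups, each a union of $u$ rows.

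\begin{Construction}\label{fill} {\rm (Filling Construction)}
Suppose that a $u\times v$ array carries a strict $G$-design, and that each group, as an array under its stabilizer, carries a code of density $\rho$. Then a $C(u\times v,\rho)$ exists.
\end{Construction}

\proof Apply Lemma \ref{glue}. The triples covered by the $G$-design form one cell, and the triples inside each group form another. A group $Y$ contributes $\rho|Y|/3$ triples to the leave. \qed

The classical doubling construction joins corresponding one-factors of two complete graphs. We choose the factors so that the result is strict.

\begin{Lemma}\label{double}
Let $u$ be even. Let $Y_0$ and $Y_1$ consist of the points of $I_u\times Z_{2v}$ with even and odd second coordinate, respectively. There is a $G$-design with groups $Y_0,Y_1$ that is strict under $2Z_{2v}$, and is strict under $Z_{2v}$ if $v$ is even. In particular, a $G(2;u\times v)$ exists for every $v$.
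\end{Lemma}

\proof Fix a one-factorization of the complete graph on $I_u$, and one of its factors $F_0$. Colour each pair $\{(i,a),(j,b)\}$ inside $Y_0$ or inside $Y_1$ as follows.
\begin{itemize}
\item If $i=j$, or if $a=b$ and $\{i,j\}\in F_0$, its colour is $a+b$.
\item Otherwise, name the points so that $i<j$. Its colour is $(F,b-a)$, where $F$ is the factor containing $\{i,j\}$.
\end{itemize}
The colours are the elements $s\in2Z_{2v}$ and the pairs $(F,e)\neq(F_0,0)$ with $e\in2Z_{2v}$.

Each point $(i,a)$ has exactly one partner in each colour. For the colour $s$, the partner is $(i,s-a)$ if $s\neq2a$, and is $(j,a)$ with $\{i,j\}\in F_0$ if $s=2a$. For the colour $(F,e)$, let $\{i,j\}\in F$. The partner is $(j,a+e)$ if $i<j$, and $(j,a-e)$ if $i>j$.

Take as blocks all unions of a pair in $Y_0$ and a pair in $Y_1$ of the same colour. A triple meeting both groups has a pair in one of them, and its third point has one partner in the colour of that pair. So we have a $G$-design. Translation by $g$ sends the colour $s$ to $s+2g$ and fixes the other colours, so it preserves the design.

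A nontrivial block stabilizer has order $2$ or $4$, and so contains the element $v$. If $v$ is odd, this element is not in $2Z_{2v}$. If $v$ is even, a block fixed by it has the form $\{(i,a),(i,a+v),(j,c),(j,c+v)\}$ with $a$ even and $c$ odd. Equality of colours gives $2a+v=2c+v$ in $Z_{2v}$. Thus $a\equiv c\pmod v$, contrary to their parities. \qed

\section{A weighting construction}

\subsection{Tilings}

We use two kinds of {\em tiles}. A {\em plain} tile is a $4$-set, and it {\em owns} its four triples. A {\em split} tile $A_1|\cdots|A_m$ is an unordered family of $m\geq2$ disjoint sets of equal size. It owns the pairs and triples of their union that lie in no single $A_i$.

A {\em tiling} of an $s\times t$ array consists of a partition into {\em groups}, permuted by $Z_t$, and a set of tiles, permuted freely by $Z_t$. We require that the pairs and triples not inside a group be owned by exactly one tile each, and that the others be owned by none.

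\begin{Construction}\label{weight} {\rm (Weighting Construction)}
Take a tiling of $I_s\times Z_t$ and positive integers $r,h$. Suppose that a $G(m;|A_1|r\times h)$ exists for each split tile $A_1|\cdots|A_m$. Then $I_{sr}\times Z_{th}$ carries a strict $G$-design whose groups are the preimages of the groups of the tiling under
$$\pi(i,x)=(i\bmod s,\ x\bmod t).$$
\end{Construction}

\proof Each fibre of $\pi$ is an $r\times h$ array under $K=tZ_{th}$. To each tile attach the cell of all triples whose image it owns. These cells partition the triples that must be covered. Since $Z_t$ permutes the tiles freely, each nonempty cell has stabilizer $K$. By Lemma \ref{glue}, it suffices to cover each cell exactly by a packing that is strict under $K$.

For a split tile, use the given $G$-design with groups $\pi^{-1}(A_i)$. For a plain tile, identify each of the four fibres with $Z_r\times Z_h$, where $K$ acts by translating the second coordinate. Take all blocks formed by points $a,b,c,d$ of the first, second, third and fourth fibre with $a+b=c+d$. Any three of these points determine the fourth. The equation is invariant under $K$, and an element of $K$ that fixes a block fixes each of its points. \qed

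We call $r\times h$ the {\em weight}. The packing $a+b=c+d$ is the usual cyclic $H$ design on four groups; see \cite[Section 3]{cjl}.

\subsection{Two tilings with parts of size two}

Replacing a plain tile by a split tile with two parts of size two keeps its four triples and adds four pairs. So a $G$-design becomes a tiling if we can split some blocks in such a way that each pair meeting two groups is gained once. For such tilings, Lemma \ref{double} supplies the designs needed in Construction \ref{weight} for {\em every} weight.

\begin{Lemma}\label{T1}
If $m\geq2$ and $3\nmid m$, a $2m\times1$ array has a tiling with $m$ groups of size two, in which every split tile has two parts of size two.
\end{Lemma}

\proof For $m\neq5$, take the tile $A|B$ for every two groups $A,B$. If $m\geq4$, add the blocks of Theorem \ref{mills} as plain tiles.

For $m=5$, use $Z_{10}$ with groups $\{i,i+5\}$. The translates of $\{0,1,3,4\}$, $\{0,1,2,6\}$ and $\{0,2,4,7\}$ cover each triple once; they form the classical quadruple system of order $10$. Split the ten blocks of the first orbit as the even translates of
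$$\{0,1\}|\{3,4\}\qquad\mbox{and}\qquad\{1,4\}|\{2,5\}.$$
These two tiles own the pairs $12,45$; $13,24$; $03,14$; $04,15$. For each $e=1,2,3,4$ this list has one pair $\{i,i+e\}$ with $i$ even and one with $i$ odd, as required. \qed

\begin{Lemma}\label{T2}
A $6\times3$ array has a tiling with three groups of two rows each, in which every split tile has two parts of size two.
\end{Lemma}

\proof Take points $a_i$ with $a\in Z_6$ and $i\in Z_3$, grouped according to $i$. Let the subgroup $\{0,2,4\}$ of $Z_6$ act by adding to $a$. The matchings
$$F_a=\{\{a,a+3\},\{a+1,a-1\},\{a+2,a-2\}\}$$
depend only on $a$ modulo $3$, and they partition the pairs of $Z_6$ with difference $\pm2$ or $3$. Take the blocks
\begin{enumerate}
\item[(i)] $\{a_i,(a+1)_i,c_{i+1},d_{i+2}\}$, where $a+c+d\equiv2i\pmod6$;
\item[(ii)] $e_i\cup f_{i+1}$, where the pairs $e$ and $f$, possibly equal, belong to the same $F_a$.
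\end{enumerate}
The entries of a triple meeting all three groups sum to $2i$ or $2i+1$ for exactly one $i$. So this triple lies in exactly one block, of type (i). A triple meeting two groups also lies in exactly one block, of type (i) if its pair inside a group has difference $\pm1$, and of type (ii) otherwise.

Split each block of type (ii) with $e=\{a,a+3\}$ as $e_i|f_{i+1}$. A pair $\{a_i,c_{i+1}\}$ is then owned once, since $c$ lies in exactly one $f\in F_a$. Adding $2$ preserves the set of tiles, and a group of order $3$ permutes $4$-sets freely. \qed

\begin{Corollary}\label{G}
Let $u$ be even and $m\geq2$. A $G(m;u\times v)$ exists if $3\nmid m$, or if $m=3$ and $3\mid uv$.
\end{Corollary}

\proof Apply Construction \ref{weight}. If $3\nmid m$, give the tiling of Lemma \ref{T1} weight $u/2\times v$. If $m=3$ and $3\mid v$, give the tiling of Lemma \ref{T2} weight $u/2\times v/3$. If $m=3$ and $3\mid u$, regard the latter as a tiling of an $18\times1$ array and give it weight $u/6\times v$. \qed

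\section{Small orders}

Call a code with $u$ even {\em tight} if $\rho=\delta$. By (\ref{size}), a tight code has $U$ codewords. We need five tight codes to start from.

\begin{Lemma}\label{small}
There exist a $C(2\times1,0)$, a $C(2\times2,3)$, a $C(2\times3,4)$, a $C(6\times1,4)$ and a $C(6\times2,5)$.
\end{Lemma}

\proof The first two are empty. For the next two, take the three unions of two columns of a $2\times3$ array. For the last, use rows $\{i,i'\}$, $i\in I_6$, and the following $25$ codewords.
$$\begin{array}{lllll}
00'12' & 11'03' & 22'0'3 & 33'1'2 & 0123\\
00'34' & 11'24' & 22'15' & 33'05' & 03'4'5\\
44'01 & 55'23 & 55'01' & 44'23' & 12'4'5\\
01'2'4' & 0'13'4' & 0'23'5' & 1'2'35' & 0245\\
024'5' & 02'45' & 134'5' & 13'45' & 1345
\end{array}$$
This is the $6\times2$ code of \cite[Lemma 8.1]{fc}, relabelled to display a symmetry. It is verified in the Appendix. The densities follow from (\ref{size}). \qed

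\section{Infinite families of optimal $2$-D $(u\times v,4,2)$-OOCs}

\begin{Proposition}\label{rec}
Let $u$ be even, and suppose that a $C(u\times v,\rho)$ exists. Then there exists
\begin{enumerate}
\item[{\rm (a)}] a $C(u\times2v,\rho)$, if $v$ is even;
\item[{\rm (b)}] a $C(mu\times v,\rho)$, if $3\nmid m$ or $3\mid uv$;
\item[{\rm (c)}] a $C(2u\times tv,\rho)$, if $t$ is odd and a perfect $2\times t$ code exists.
\end{enumerate}
\end{Proposition}

\proof In each case we fill a strict $G$-design with the given code, by Construction \ref{fill}. For (a), use Lemma \ref{double}. For (b), use Corollary \ref{G} for one prime factor of $m$ at a time.

For (c), tile the $2\times t$ array with singleton groups, the blocks of the perfect code, and all tiles $\{x\}|\{y\}$. The tiles are permuted freely because $t$ is odd. Give this tiling weight $u\times v$, as Lemma \ref{double} allows. The resulting groups are $u\times v$ arrays under their stabilizers. \qed

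\noindent{\bf Proof of Theorem \ref{main} \ } The bound is Theorem \ref{bound}, and cases (5) and (6) then follow from Lemma \ref{restrict}. In the other cases $u$ is even, and we construct tight codes. Note that for even $u$, the line of Table I is determined by the parity of $v$.

(1) Let $u_0=6$ if $3\mid u$, and $u_0=2$ otherwise. Lemma \ref{small} and Proposition \ref{rec}(a) give tight $u_0\times2^k$ codes for all $k\geq0$. Apply Proposition \ref{rec}(b) with $m=u/u_0$. For $v=3$, apply it to the $C(2\times3,4)$ with $m=u/2$.

(2) By Table I, $\binom{2v-1}{2}\equiv\delta(2\times v)$ both modulo $2$ and modulo $3$. So (\ref{U}) involves no rounding for the shape $2\times v$, and a code with $U(2\times v)$ codewords is tight. Apply Proposition \ref{rec}(b) with $m=u/2$. The hypothesis ensures that $\delta(u\times v)=\delta(2\times v)$.

(3) By (1) there is a tight $u/2\times2^k$ code. Apply Proposition \ref{rec}(c), and note that $\delta(u\times2^kt)=\delta(u/2\times2^k)$.

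(4) Suppose that $3\nmid u$, so that $v$ is prime. If $v=3$, use (1). Otherwise $v\equiv1\pmod6$, and we use Construction \ref{perfect} followed by (2).

Now let $6\mid u$, so that $\delta=4$. We tile $Z_v$. If $3\nmid v$, the groups are the singletons. If $3\mid v$, they are the cosets of the subgroup of order $3$. Each such coset is a derived triple, because the subgroup fixes the block containing it, and hence fixes the fourth point of that block. The tiles are the blocks avoiding $\infty$, and $\{x\}|\{y\}|\{z\}$ for each derived triple $xyz$ that is not a group. They are permuted freely, since $v$ is odd and a triple with nontrivial stabilizer is a coset.

Give this tiling weight $u\times1$, using the $G(3;u\times1)$ of Corollary \ref{G}. The resulting groups are $u\times1$ or $u\times3$ arrays under their stabilizers. Fill them with the codes of density $4$ from (1). \qed

\begin{Example}
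{\rm Proposition \ref{rec}(a) turns the $C(6\times2,5)$ into a $C(6\times4,5)$. Hence $\Phi(6\times4)=124$. This order is marked as open in \cite[Table II]{fc}.}
\end{Example}

The next statement includes every family of \cite[Table III]{fc}.

\begin{Corollary}\label{families}
We have $\Phi(u\times v)=J^*(u\times v)$ in each of the following cases:
\begin{enumerate}
\item[{\rm (a)}] $uv=ab$, with $a,b$ as in Theorem $\ref{inputs}(1)$;
\item[{\rm (b)}] $u=2$ and $v=2t$, with $t$ as in Theorem $\ref{inputs}(2)$;
\item[{\rm (c)}] $u\equiv2,4\pmod6$ and $v=2^k$;
\item[{\rm (d)}] $u$ is even and $v\in\Pi\cup\{3\}$;
\item[{\rm (e)}] $u\equiv4,8\pmod{12}$ or $u=12$, and $v=2p$ with $p\in\Pi$.
\end{enumerate}
\end{Corollary}

\proof In all these cases $\delta\neq5$ or $u=12$ whenever $n$ is even, so $U=J^*$. For (a), the blocks of an $RoSQS(n+1)$ that avoid $\infty$ form a $1\times n$ code with $(n-1)(n-3)/24=J(1\times n)$ codewords. So (a) and (b) follow from case (5) of Theorem \ref{main}. Part (c) follows from case (1), and (d) from cases (1) and (4). Part (e) follows from Construction \ref{perfect} and case (3). \qed

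\section{Conclusion}

Table II shows where each reduction of \cite[Table IV]{fc} occurs in Theorem \ref{main}. All codes in it have $U=J^*$ codewords.

{\footnotesize
\begin{center}
{\bf Table II\\ The reductions of Feng and Chang as cases of Theorem \ref{main}}\vspace{6pt}

\begin{tabular}{|l|l|l|}\hline
Input & Output & Case\\\hline
$1\times n$; $n\equiv1,3$ (mod $6$) or $2,10$ (mod $24$) & $u\times v$; $uv=n$ & (5)\\\hline
$2\times v$; $v\not\equiv2$ (mod $4$) & $u\times v$; $u\equiv2,4$ (mod $6$) & (2)\\\hline
$u/2\times2v$; $u\equiv2,4$ (mod $6$), $v\equiv2$ (mod $4$) & $u\times v$ & (6)\\\hline
perfect $2\times v$; $v\equiv1,5$ (mod $6$) & $u\times2v$; $u\equiv8,16$ (mod $24$) & (3)\\\hline
$2\times v$; $v$ odd or $12\mid v$ & $u\times v$; $12\mid u$ & (2) if $3\mid v$,\\
(such a code is perfect if $3\nmid v$) & & (3) if $3\nmid v$\\\hline
$RoSQS(v+1)$ & $u\times v$; $6\mid u$ & (4)\\\hline
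\end{tabular}
\end{center}}

The proof gives somewhat more than \cite{fc}. The condition $v\not\equiv2\pmod4$ in the second reduction is unnecessary, and $\Phi(u\times2^k)$ is determined for every even $u$. Also, when $6\mid u$ and $v\equiv2,4\pmod6$, Theorem \ref{bound} and (\ref{five}) give
$$\Phi(u\times v)\leq\lfloor u(N-1)/4\rfloor-\lfloor u/12\rfloor,$$
which is the bound conjectured in \cite[Section 10]{fc}.

Further inputs are now available. Liu and Feng \cite{lf} constructed a strictly cyclic Steiner quadruple system of order $2t$ whenever all prime factors of $t$ are congruent to $1$ modulo $4$. Under the subgroup of index two it is a perfect $2\times t$ code, to which cases (2) and (3) apply. The determination of $\Phi(2\times v)$ for general $v$ is not settled here.

\begin{center}{\bf Appendix}\end{center}

\noindent{\bf Verification of the $6\times2$ code in Lemma \ref{small}:} No codeword is a union of two rows, so none is fixed by the translation $x\mapsto x'$. It remains to check that no triple is covered twice.

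The row permutations $(01)(23)$ and $(02)(13)(45)$ preserve the list up to translation. They carry every row to row $0$ or row $4$. The codewords containing all of row $0$ are $00'12'$ and $00'34'$, and those containing all of row $4$ are $44'01$ and $44'23'$. So no triple containing a row is repeated.

The same permutations carry every set of three rows to one of the six sets below. For each, we list all codewords meeting the three rows and the triples they cover there, translated so that the first point has no prime.

\begin{center}
\begin{tabular}{|c|l|l|}\hline
Rows & Codewords & Triples\\\hline
$012$ & $00'12'$; $0123$; $01'2'4'$ & $012'$, $01'2$; $012$; $01'2'$\\
$014$ & $44'01$; $01'2'4'$; $0'13'4'$ & $014$, $014'$; $01'4'$; $01'4$\\
$015$ & $55'01'$ & $01'5$, $01'5'$\\
$024$ & $01'2'4'$; $0245$; $024'5'$; $02'45'$ & $02'4'$; $024$; $024'$; $02'4$\\
$034$ & $00'34'$; $0'13'4'$; $03'4'5$ & $034'$, $03'4$; $034$; $03'4'$\\
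$045$ & $0245$; $024'5'$; $02'45'$; $03'4'5$ & $045$; $04'5'$; $045'$; $04'5$\\\hline
\end{tabular}
\end{center}

\noindent No line contains a repeated triple. \qed

\end{document}
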